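\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\inid}{in}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\type}{type}

\title[Universal Gr\"obner bases and restriction]{Universal Gr\"obner bases and restriction of initial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Conca, De Negri and Gorla on the maximal minors and the $2$-minors of a row or column graded matrix. Adding a matrix of new variables makes the given matrix generic, and setting these variables to zero cannot increase the Betti numbers of a suitable initial ideal. The whole theorem then follows from one chain of inequalities. The proof works over any field and uses only textbook facts.
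\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is a theorem of Conca, De Negri and Gorla \cite{CDG2}, which controls all the initial ideals of the ideals of maximal minors and of $2$-minors of a multigraded matrix. For a matrix of variables, universal Gr\"obner bases were found in \cite{BZ,SZ} for maximal minors and in \cite{S,V} for $2$-minors; see \cite{HL} for a recent approach to that case. Further cases were settled in \cite{B,CS,C,CDG1}.

The proof in \cite{CDG2}, which is also the route taken in the survey \cite{CDG3}, starts from a rigidity theorem and from results on generic matrices proved in \cite{C,CDG1}. Its main step is to show that ideals with a radical generic initial ideal, called Cartwright-Sturmfels ideals, are preserved by multigraded linear sections. This step requires a second class of ideals, polarization and Alexander duality. Linearity of the resolutions is deduced from Terai's theorem for the row grading. For the column grading it is quoted from \cite{CDG1}, where it is proved by means of matroids and the Eagon-Reiner theorem.

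We observe that no theorem on linear sections is needed. If $X$ is a matrix of new variables, then $X+A$ is a generic matrix in different coordinates, however degenerate $A$ may be. Each initial ideal of the ideal of minors of $A$ is the restriction, to the original variables, of an initial ideal of the ideal of minors of $X+A$. Upper bounds on Betti numbers survive this restriction, and every assertion of the theorem follows from such a bound. In this way Lemma~\ref{restrict} below takes the place of the theory developed in \cite{CDG2} and of the separate argument for the column grading.

The remaining ingredients, Propositions~\ref{rigid}, \ref{maxmin} and~\ref{twomin}, are known from \cite{CS,C,CDG1}. We give short direct proofs, so that the argument does not depend on generic initial ideals, on the Eagon-Northcott complex, or on any other result about determinantal ideals.

\bigskip

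Fix a field $K$ and a polynomial ring $S$ over $K$ which is standard $\ZZ^v$-graded: each variable has one of the unit vectors $e_1,\dots,e_v$ as its degree. An $m\times n$ matrix $A=(a_{ij})$ is \emph{row graded} if $m\le v$ and $a_{ij}\in S_{e_i}$ for all $i,j$, and it is \emph{column graded} if $n\le v$ and $a_{ij}\in S_{e_j}$ for all $i,j$. Zero entries are allowed. Put $e=e_1+\dots+e_m$ in the first case and $e=e_1+\dots+e_n$ in the second. The $t$-minors of $A$ generate the ideal $I_t(A)$.

\begin{mainthm}[Conca, De Negri, Gorla]
Let $A$ be a row graded or column graded $m\times n$ matrix, where $m\le n$.
\begin{enumerate}
\item The ideal $I_m(A)$ and all its initial ideals are radical and have linear resolutions.
\item If $A$ is column graded, its maximal minors are a universal Gr\"obner basis of $I_m(A)$. If $A$ is row graded, some universal Gr\"obner basis of $I_m(A)$ consists of elements of degree $e$.
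\item The ideal $I_2(A)$ and all its initial ideals are radical.
\item Some universal Gr\"obner basis of $I_2(A)$ consists of elements of degree $\le e$.
\end{enumerate}
\end{mainthm}

\section{Restriction and model ideals}

All polynomial rings are standard multigraded, and homogeneity and Hilbert series refer to the multigrading. For a homogeneous ideal $I$ of such a ring $R$ we set $\beta_{k,a}(I)=\dim_K\Tor^R_k(I,K)_a$. We write $\beta(I)\le\beta(J)$ if $\beta_{k,a}(I)\le\beta_{k,a}(J)$ for all $k\in\NN$ and $a\in\ZZ^v$, each ideal being resolved over its own ring. We use the following standard facts.
\begin{itemize}
\item[(a)] For every term order, $I$ and $\inid(I)$ have the same Hilbert series, and $I$ is radical if $\inid(I)$ is. Moreover $\beta(I)\le\beta(\inid(I))$, see \cite[Theorem~8.29]{MS}.
\item[(b)] If $u_1,\dots,u_r$ are monomials of the same total degree and each ideal $(u_1,\dots,u_{k-1}):u_k$ is generated by variables, then $(u_1,\dots,u_r)$ has a linear resolution, see \cite[Proposition~8.2.1]{HH}.
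\end{itemize}

We begin with the effect of setting variables to zero.

\begin{lemma}\label{restrict}
Let $R=S[X]$, where $X$ is a finite set of new variables, and let $\pi\colon R\to S$ be the map that sets them to zero. Let $I\subset R$ be a homogeneous ideal. For every term order $\tau$ on $S$ there is a term order $\sigma$ on $R$ such that
$$\beta(\inid_\tau(\pi(I)))\le\beta(\inid_\sigma(I)).$$
\end{lemma}

\begin{proof}
Let $\sigma$ compare two monomials first by the total degree of their $S$-parts, then by applying $\tau$ to their $S$-parts, and finally by comparing their $X$-parts lexicographically. Let $f\in I$ be homogeneous and nonzero. If $\pi(f)=0$, then $\inid_\sigma(f)\notin S$. Otherwise the terms of $\pi(f)$ are larger than all other terms of $f$, and $\inid_\sigma(f)=\inid_\tau(\pi(f))$. Hence $\inid_\tau(\pi(I))=J\cap S$, where $J=\inid_\sigma(I)$.

The Koszul complex that computes $\Tor^R(J,K)$ is graded by the monomials of $R$. The components indexed by monomials of $S$ involve no variable of $X$, and together they form the Koszul complex that computes $\Tor^S(J\cap S,K)$. Therefore $\beta(J\cap S)\le\beta(J)$.
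\end{proof}

\begin{rmk}
Both halves of this proof are familiar. The first is the usual property of reverse lexicographic orders \cite[Proposition~15.12]{E}, and the second is the restriction lemma for monomial ideals, see \cite{HHZ}. Boocher \cite{B} treats generic matrices with zero entries by arguments of this kind. Tani \cite[Lemma~3.2(b)]{T} uses the same order to show that multilinear universal Gr\"obner bases persist when variables are set to zero. A reverse lexicographic order and a retraction also occur in one step of the closure theorem of \cite{CDG2}.
\end{rmk}

Next we introduce the ideals that will supply the bounds. Number the variables of each degree in a polynomial ring $R$. If an ideal $Q$ is generated by variables, let $\type(Q)\in\NN^v$ be the sum of their degrees. Let $P_d$ be the ideal of type $d$ generated by the first $d_i$ variables of degree $e_i$, for $i=1,\dots,v$.

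\begin{defn}
A \emph{model ideal} is an ideal $B=\bigcap_{d\in D}P_d$, where $D$ is a nonempty set of types on which $|d|=d_1+\dots+d_v$ is constant.
\end{defn}

In the language of \cite{CDG1}, these are the unmixed radical Borel fixed ideals. For a monomial $u$, let $p_i(u)$ be the position of the first variable of degree $e_i$ that divides $u$, with $p_i(u)=\infty$ if there is none. Then
\begin{equation}\label{member}
u\notin B\iff\text{some } d\in D \text{ satisfies } d_i<p_i(u)\text{ for all } i.
\end{equation}
So if $u$ lies in $B$, the product of these first variables already does. Thus \emph{a model ideal is generated in degrees $\le(1,\dots,1)$.}

The next statement is a case of \cite[Corollary~2.6]{CDG1}. We follow the multidegree argument of \cite[Theorem~2.1]{CS} and \cite[Section~2]{CDG1}, which goes back to Brion \cite{Br}, with Gaussian elimination in place of the theory of generic initial ideals.

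\begin{prop}\label{rigid}
If a monomial ideal $J\subset R$ has the same Hilbert series as a model ideal $B=\bigcap_{d\in D}P_d$, then $\beta(J)\le\beta(B)$.
\end{prop}

\begin{proof}
Since $J$ is monomial, $R/J$ has a finite filtration with factors $(R/Q)(-a)$, where each $Q$ contains $J$ and is generated by variables. Every minimal prime of $J$ occurs among the $Q$. Multiply the Hilbert series of $R/J$, written in $y_1,\dots,y_v$, by $\prod_i(1-y_i)^{\dim R_{e_i}}$, and substitute $y_i=1-z_i$. The result is
$$\sum (1-z)^a z^{\type(Q)},$$
with one summand for each factor. There is no cancellation in the lowest total degree. Hence the Hilbert series determines the set of types of the minimal primes of least height. For $B$ this set is $D$. So for each $d\in D$ there is an ideal $Q_d\supseteq J$, generated by variables, of type $d$.

Extending $K$ does not affect Betti numbers, so we may take $K$ infinite. Let $g$ be an automorphism of $R$ that acts on each $R_{e_i}$ by a matrix all of whose minors are nonzero. Choose a term order in which, within each degree, earlier variables are larger. The images under $g$ of any $d_i$ variables of degree $e_i$ have an invertible matrix of coefficients with respect to the first $d_i$ variables. Gaussian elimination therefore gives $\inid(gQ_d)=P_d$, and so
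$$\inid(gJ)\subseteq\bigcap_{d\in D}P_d=B.$$
Equality holds because the Hilbert series agree. By (a), $\beta(J)=\beta(gJ)\le\beta(B)$.
\end{proof}

It remains to find model ideals for a generic matrix. Let $X=(x_{ij})$ be an $m\times n$ matrix of variables. We grade $K[X]$ by rows or by columns, and number each row or column in the natural order. The ideals $B$ in the next proof are those of \cite[Sections~3 and~4]{CDG1}, and \eqref{basis} is a form of the classical fact that the minors are a Gr\"obner basis for a diagonal order \cite{S90}.

\begin{prop}\label{maxmin}
Let $m\le n$. For either grading, $I_m(X)$ has the same Hilbert series as a model ideal which is generated in total degree $m$ and has a linear resolution.
\end{prop}

\begin{proof}
For a set of columns $C=\{c_1<\dots<c_m\}$, let $[C]$ be the corresponding minor. Put $c_0=0$ and $Z_C=\{x_{ij}: c_{i-1}<j<c_i\}$. We claim that, as a vector space,
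\begin{equation}\label{basis}
I_m(X)=\bigoplus_C\ [C]\cdot K[X\setminus Z_C].
\end{equation}
Use the lexicographic order with $x_{11}>x_{12}>\dots>x_{1n}>x_{21}>\dots>x_{mn}$, for which $\inid([C])=x_{1c_1}\cdots x_{mc_m}$. If $w$ is a monomial in $X\setminus Z_C$, then $c_i$ is the least $j>c_{i-1}$ such that $x_{ij}$ divides $\inid(w[C])$. So these products $w[C]$ have distinct initial monomials, and the sum is direct.

Now let $x_{ij}\in Z_C$ and put $C_k=(C\cup\{j\})\setminus\{c_k\}$. The matrix with columns $C\cup\{j\}$ and an extra copy of row $i$ has determinant zero, whence
$$x_{ij}[C]=\sum_{k=1}^m\pm x_{ic_k}[C_k].$$
For $k\ne i$, the initial monomial of the $k$-th summand is smaller than that of the left side. Indeed, the two first differ in row $\min(i,k)$, where a variable has been replaced by one further to the right. For $k=i$ the initial monomials agree, but $C_i$ has a smaller sum than $C$. By induction on $\inid(w[C])$, and then on the sum of $C$, every product of a monomial $w$ and a minor $[C]$ lies in the right side of \eqref{basis}. This proves the claim.

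Define monomials $b_C$ and sets of variables $Y_C$ by
$$
\begin{array}{lll}
\text{rows:} & b_C=\prod_{i=1}^m x_{i,\,c_i-c_{i-1}}, & Y_C=\{x_{ij}: j<c_i-c_{i-1}\},\\[4pt]
\text{columns:} & b_C=\prod_{j\in C}x_{1j}, & Y_C=\{x_{1j}: j<c_m,\ j\notin C\},
\end{array}
$$
and let $B$ be generated by the $b_C$. For the row grading, the $b_C$ are the products $x_{1j_1}\cdots x_{mj_m}$ with $j_1+\dots+j_m\le n$, so $u\notin B$ if and only if $\sum_i(p_i(u)-1)\ge n-m+1$. For the column grading, $u\notin B$ if and only if $p_j(u)>1$ for at least $n-m+1$ indices $j$. By \eqref{member}, $B$ is a model ideal: $D$ consists of the vectors with $|d|=n-m+1$ in $\NN^m$ and in $\{0,1\}^n$, respectively.

List the $b_C$ by increasing $c_m$, breaking ties arbitrarily. No variable of $Y_C$ divides $b_C$, but every earlier generator $b_{C'}$ is divisible by one. For rows this holds because $c'_i-c'_{i-1}<c_i-c_{i-1}$ for some $i$, and for columns because $C'\setminus C$ contains an index less than $c_m$. Conversely, if $x\in Y_C$, then $xb_C$ is a multiple of an earlier generator: substitute $x$ for the factor of $b_C$ in the same row, respectively for $x_{1c_m}$. Hence
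$$(b_{C'}: C'\text{ precedes }C):b_C=(Y_C).$$
It follows that $B$ has a linear resolution, by (b), and that
$$B=\bigoplus_C\ b_C\cdot K[X\setminus Y_C].$$
Now $b_C$ has the same degree as $[C]$, and $Y_C$ contains as many variables of each degree as $Z_C$. Comparison with \eqref{basis} shows that the Hilbert series agree.
\end{proof}

For $2$-minors we use the ideal found by Conca \cite[Section~5]{C}, written as in \cite[Section~2]{CS}.

\begin{prop}\label{twomin}
For all $m,n$ and either grading, $I_2(X)$ has the same Hilbert series as a model ideal.
\end{prop}

\begin{proof}
After transposing we may assume that the grading is by rows. Modulo $I_2(X)$ one can exchange the column indices of any two factors of a monomial, so $I_2(X)$ is the kernel of the monomial map $x_{ij}\mapsto r_is_j$. Hence $\dim(K[X]/I_2(X))_a$ is the number of monomials of degree $|a|$ in $s_1,\dots,s_n$. Equivalently, it is the number of weakly increasing sequences of length $|a|$ in $\{0,\dots,n-1\}$.

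Let $B$ be the model ideal given by
$$D=\Big\{d\in\{0,\dots,n-1\}^m:\ \sum_i(n-1-d_i)=n-1\Big\}.$$
Give $x_{ij}$ the label $n-j$. For a monomial $u$ of degree $a$, let $h_i$ be the largest label of a factor of $u$ in row $i$, with $h_i=0$ if $a_i=0$. For $d\in D$ we have $u\notin P_d$ if and only if $h_i\le n-1-d_i$ for all $i$. So $u\notin B$ if and only if $h_1+\dots+h_m\le n-1$.

For each $i$, list the labels of the $a_i$ factors of $u$ in row $i$ in weakly increasing order, and add $h_1+\dots+h_{i-1}$ to each of them. Concatenating these lists sends the monomials of degree $a$ outside $B$ to the sequences counted above. This is a bijection. Its inverse cuts a sequence into pieces of lengths $a_1,\dots,a_m$ and subtracts from each piece the entry of the sequence just before it, if there is one.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of the Main Theorem]
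Let $X$ be an $m\times n$ matrix of new variables, graded in the same way as $A$, and let $R=S[X]$. Let $B\subset K[X]$ be the model ideal of Proposition~\ref{maxmin} when treating $t=m$, and that of Proposition~\ref{twomin} when treating $t=2$. Number the variables of $R$ so that in each degree those of $X$ come first. Then $BR$ is a model ideal with the Betti numbers of $B$ and the Hilbert series of $I_t(X)R$.

The graded $S$-algebra automorphism $x_{ij}\mapsto x_{ij}+a_{ij}$ of $R$ maps $I_t(X)R$ to $I=I_t(X+A)$. Hence every initial ideal of $I$ has the Hilbert series of $BR$. Setting $X=0$ maps $I$ onto $I_t(A)$. Given a term order $\tau$ on $S$, choose $\sigma$ as in Lemma~\ref{restrict}. By (a), that lemma and Proposition~\ref{rigid},
\begin{equation}\label{chain}
\beta(I_t(A))\le\beta(\inid_\tau(I_t(A)))\le\beta(\inid_\sigma(I))\le\beta(B).
\end{equation}

Since $B$ is generated in degrees $\le e$, so is $\inid_\tau(I_t(A))$. Monomials of such degrees are squarefree, so $\inid_\tau(I_t(A))$ and $I_t(A)$ are radical. Moreover, every reduced Gr\"obner basis of $I_t(A)$ consists of homogeneous elements of degree $\le e$, and the union of these bases is a universal Gr\"obner basis. This proves (3), (4) and the radicality in (1).

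Let $t=m$. Then $\beta_{k,a}(B)=0$ unless $|a|=m+k$, so \eqref{chain} gives the linear resolutions in (1). In particular, an element $f$ of a reduced Gr\"obner basis of $I_m(A)$ has degree $a\le e$ with $|a|=m$. If $A$ is row graded, this forces $a=e$. If $A$ is column graded, then $a=\sum_{j\in C}e_j$ for a set $C$ of $m$ columns. The minor of $A$ on these columns spans $I_m(A)_a$, so $f$ is a scalar multiple of it. This proves (2).
\end{proof}

The general results of \cite{CDG2} on Cartwright-Sturmfels ideals are neither used nor reproved here. For the determinantal ideals themselves, membership in that class comes out as a consequence.

\begin{cor}
If $K$ is infinite and $A$ is as in the Main Theorem, then the multigraded generic initial ideals of $I_m(A)$ and $I_2(A)$ are radical.
\end{cor}

\begin{proof}
For every graded automorphism $g$ of $S$ we have $g(I_t(A))=I_t(g(A))$, and the Main Theorem applies to $g(A)$.
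\end{proof}

\end{document}
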